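\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Random matrix model with external source: an elementary proof of convergence to the constrained vector equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Hermitian random matrices with an even polynomial potential and an external source whose eigenvalues are $a$ and $-a$, in equal numbers. Bleher, Delvaux and Kuijlaars identified the limit of the mean eigenvalue distribution through a vector equilibrium problem with an upper constraint. Their proof is a Riemann-Hilbert analysis and requires a regular minimizer. We give a short proof that starts from the Harish-Chandra--Itzykson--Zuber formula and the partial fraction expansion of $\tanh$. It needs no regularity assumption, and it also shows that the empirical eigenvalue distribution concentrates around the limit.
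\end{abstract}

\section{Introduction}

Let $M$ be a random $n\times n$ Hermitian matrix with law
\begin{equation}\label{eq:model}
 \frac{1}{Z_n}\exp\bigl(-n\Tr(V(M)-AM)\bigr)\,dM .
\end{equation}
Throughout, $n=2m$ is even, the potential $V$ is a nonconstant even real polynomial with positive leading coefficient, and the external source is
\begin{equation}\label{eq:source}
 A=\diag(\underbrace{a,\ldots,a}_{m},\underbrace{-a,\ldots,-a}_{m}),\qquad a>0 .
\end{equation}

The large $n$ behavior of this model has mostly been studied through the Riemann-Hilbert (RH) problem for multiple orthogonal polynomials, see \cite{ABK,BK} for quadratic $V$ and \cite{ALT} for quartic $V$. For a general even polynomial, Bleher, Delvaux and Kuijlaars \cite{BDK} introduced an equilibrium problem for two measures, one on the real axis and one on the imaginary axis. They proved that the first measure is the limit of the mean eigenvalue distribution when the minimizer is regular, and they expected the same in the singular cases. Their proof determines the structure of the minimizer, builds from it a three-sheeted Riemann surface of arbitrary genus, and carries out a steepest descent analysis of a $3\times3$ RH problem.

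Two other approaches do not require symmetry. Mart\'inez-Finkelshtein and Silva \cite{MFS} describe subsequential limits by means of a spectral curve, assuming that the zeros of the average characteristic polynomials stay bounded. Guionnet and Zeitouni \cite{GZ} obtain the asymptotics of general spherical integrals in terms of a variational problem for paths of measures. Neither is used here.

In this paper we prove the theorem of \cite{BDK}, with the singular cases included, by estimating the joint density of the eigenvalues directly. The only property of the equilibrium measures that we use is that they minimize the energy. The closest earlier argument is that of Hardy and Kuijlaars \cite{HK} for a non-centered Wishart matrix. We compare the two in Section~\ref{sub:about}.

\section{Statement of results}

\subsection{Equilibrium problem}

We use the notation
\[
 U^\nu(z)=\int\log\frac1{|z-w|}\,d\nu(w),\qquad
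 I(\mu,\nu)=\int U^\nu\,d\mu,\qquad I(\mu)=I(\mu,\mu).
\]
A measure $\mu$ has finite energy if the double integral $I(\mu)$ converges absolutely. Let $\sigma$ be $a/\pi$ times arc length on $i\mathbb R$. We call a pair $(\mu,\nu)$ of positive measures of finite energy \emph{admissible} if
\begin{itemize}
\item $\mu$ is a probability measure on $\mathbb R$,
\item $\nu$ is a measure on $i\mathbb R$ of mass $1/2$, and $\nu\le\sigma$.
\end{itemize}
The equilibrium problem of \cite{BDK} asks for an admissible pair that minimizes
\begin{equation}\label{eq:energy}
 E(\mu,\nu)=I(\mu)+I(\nu)-I(\mu,\nu)+\int Q\,d\mu,\qquad Q(x)=V(x)-a|x| .
\end{equation}

\subsection{Limiting eigenvalue distribution}

\begin{theorem}\label{thm:main}
Let $(\mu_1,\mu_2)$ be a minimizer of \eqref{eq:energy}. Then the mean eigenvalue distribution of the model \eqref{eq:model}--\eqref{eq:source} converges to $\mu_1$. That is, for every bounded continuous function $g$,
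\begin{equation}\label{eq:mean}
 \lim_{n\to\infty}\mathbb E\Bigl[\frac1n\Tr g(M)\Bigr]=\int g\,d\mu_1 .
\end{equation}
Moreover, for every real $g\in C_c^\infty(\mathbb R)$ there are constants $c,C>0$ such that, for all $\varepsilon>0$ and all even $n\ge4$,
\begin{equation}\label{eq:conc}
 \mathbb P\Bigl(\Bigl|\frac1n\Tr g(M)-\int g\,d\mu_1\Bigr|\ge\varepsilon\Bigr)
 \le \exp\bigl(-cn^2\varepsilon^2+Cn\log n\bigr).
\end{equation}
\end{theorem}

The first statement is \cite[Theorem 2.4]{BDK} without its hypothesis that $\mu_1$ and $\mu_2$ are regular. As in that theorem, the minimizer is part of the data. Its existence is a separate result \cite[Theorem 2.1]{BDK}, and no statement from \cite{BDK} enters our proof. By the Borel--Cantelli lemma, \eqref{eq:conc} also gives almost sure weak convergence of the empirical eigenvalue distribution, under any coupling of the matrices.

Theorem~\ref{thm:main} concerns convergence of measures. In the regular case the RH method also gives pointwise and local asymptotics of the correlation kernel, which we do not reprove.

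\subsection{About the proof}\label{sub:about}

We write the joint eigenvalue density as a sum over configurations of $m$ auxiliary particles, which sit at zeros of $\cosh(naz)$. These zeros form a lattice on $i\mathbb R$ with $na/\pi$ points per unit length, and this is the source of the constraint $\sigma$. The modulus of each term is a discrete version of $e^{-n^2E}$.

Representations of this kind are known for Nikishin systems. The determinant calculation is due to Coussement and Van Assche \cite{CVA}, and Kuijlaars \cite[Section 4.4]{Ku} interpreted it as a gas with two types of particles. Hardy and Kuijlaars \cite{HK} combined it with a Mittag-Leffler expansion, so that the second type lives on a discrete set, and deduced a large deviation principle with a constrained rate function. Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein \cite{ALM} found the zero distribution of multiple orthogonal polynomials for Nikishin systems with a discrete component. The multiple Hermite polynomials of the external source model are among their examples.

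In \cite{HK} all terms of the sum are positive, whereas ours are complex. We get around this as follows. The triangle inequality bounds the density from above everywhere. It is an equality when the eigenvalues are placed symmetrically about $0$, and since $V$ is even, such configurations suffice to bound the partition function from below. A second new step is to discard the outermost auxiliary particle together with two eigenvalues. This makes all sums and integrals converge, and replaces the compactification used in \cite{HK}. We do not obtain a full large deviation principle, which \cite{HK} raises as a problem for this model.

Separating the eigenvalues by small ordered shifts is a device of Ben Arous and Guionnet \cite{BAG}. The derivation of concentration by smearing the eigenvalues and comparing energies follows Ma\"ida and Maurel-Segala \cite{MMS}.

\subsection{Organization of the paper}

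Section~\ref{sec:equil} shows that the energy controls the distance to $\mu_1$. Section~\ref{sec:particles} introduces the auxiliary particles and compares them with constrained measures. Section~\ref{sec:proof} contains the two bounds and the proof of Theorem~\ref{thm:main}.

The letter $C$ denotes positive constants that may change from line to line. They may depend on $V$, $a$, the minimizer and the test function $g$, but not on $n$ or on the positions of any particles.

\section{The equilibrium problem}\label{sec:equil}

Adding a constant to $V$ changes neither the model nor the minimizers. Since $Q$ grows faster than $|x|$ and $|V'|$, we may therefore assume that for all $x\in\mathbb R$ and $|u|\le1$,
\begin{align}
 |x|+4\log(1+|x|)&\le Q(x),\label{eq:Q1}\\
 |V(x+u)-V(x)|+|Q(x+u)-Q(x)|&\le |u|\,Q(x).\label{eq:Q2}
\end{align}

We recall three standard facts. Let $\rho,\rho'$ be finite positive measures of finite energy in the plane, and let $\alpha$ be a real linear combination of such measures with total mass zero.
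\begin{itemize}
\item[(i)] $\int\log(1+|z|)\,d\rho(z)<\infty$, and $I(\rho,\rho')$ converges absolutely.
\item[(ii)] $I(\alpha)\ge0$.
\item[(iii)] If $\alpha$ is supported on $\mathbb R$ and $\hat\alpha(\xi)=\int e^{i\xi x}d\alpha(x)$, then $I(\alpha)=\int_0^\infty|\hat\alpha(\xi)|^2\,d\xi/\xi$.
\end{itemize}
For completeness we include the reasons. The first part of (i) is Fubini's theorem. The kernel $\int_1^\infty e^{-s|z-w|^2}\frac{ds}{2s}$ is positive definite and differs from $\log^+(1/|z-w|)$ by a bounded function, so the Cauchy--Schwarz inequality gives the second part. Next, $\log\frac1r=\int_0^\infty(e^{-sr^2}-e^{-s})\frac{ds}{2s}$, with an integrand of constant sign. Hence
\[
 I(\alpha)=\int_0^\infty\Bigl(\iint e^{-s|z-w|^2}d\alpha(z)\,d\alpha(w)\Bigr)\frac{ds}{2s}\ \ge 0 .
\]
On $\mathbb R$ the inner integral is $(4\pi s)^{-1/2}\int|\hat\alpha(\xi)|^2e^{-\xi^2/4s}d\xi$, and integration in $s$ gives (iii).

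Put $E_*=E(\mu_1,\mu_2)$. This number is finite, as one sees by comparing with a pair of compactly supported measures with bounded densities. In particular $\int Q\,d\mu_1<\infty$.

\begin{lemma}\label{lem:stable}
Every admissible pair satisfies
\begin{equation}\label{eq:stable}
 E(\mu,\nu)\ge E_*+\tfrac34\,I(\mu-\mu_1).
\end{equation}
The measure $\mu_1$ is invariant under $x\mapsto-x$.
\end{lemma}

\begin{proof}
We may assume $E(\mu,\nu)<\infty$. Put $\alpha=\mu-\mu_1$ and $\beta=\nu-\mu_2$. For $0\le\theta\le1$ the pair $(\mu_1+\theta\alpha,\mu_2+\theta\beta)$ is admissible, and its energy has the form $E_*+L\theta+B\theta^2$. Minimality gives $L\ge0$. Completing the square, as in \cite{BDK}, and using (ii), we find
\[
 B=I(\alpha)+I(\beta)-I(\alpha,\beta)=\tfrac34I(\alpha)+I(\beta-\tfrac12\alpha)\ge\tfrac34I(\alpha).
\]
Taking $\theta=1$ proves \eqref{eq:stable}. If $\mu$ is the reflection of $\mu_1$, then $E(\mu,\mu_2)=E_*$, because $Q$ and $U^{\mu_2}$ are even on $\mathbb R$. So $\mu=\mu_1$ by \eqref{eq:stable} and (iii).
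\end{proof}

\section{Particles on the imaginary axis}\label{sec:particles}

\subsection{The joint eigenvalue density}

Let $\Delta(x)=\prod_{j<k}(x_k-x_j)$. By Weyl's integration formula, the eigenvalues $x=(x_1,\ldots,x_n)$ of $M$ have a joint density on $\mathbb R^n$ proportional to $\Delta(x)^2H(x)e^{-n\sum_jV(x_j)}$, where
\[
 H(x)=\int_{U(n)}\exp\Bigl(n\sum_{j=1}^n x_j\,(U^*AU)_{jj}\Bigr)\,dU
\]
and $dU$ is the Haar probability measure. Since $|(U^*AU)_{jj}|\le a$, we have
\begin{equation}\label{eq:HLip}
 |\log H(z)-\log H(x)|\le na\sum_j|z_j-x_j|,\qquad x,z\in\mathbb R^n .
\end{equation}

The zeros of $\cosh(naz)$ form the lattice
\[
 \Lambda_n=ih\bigl(\mathbb Z+\tfrac12\bigr),\qquad h=\frac{\pi}{na}.
\]
Let $\mathcal Y_n$ be the collection of its subsets with $m$ elements. For a real vector $x$ and a finite set $Y\subset i\mathbb R\setminus\{0\}$, put
\[
 T(x,Y)=\frac{|\Delta(Y)|^2}{\prod_j\prod_{y\in Y}|x_j-y|}.
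\]
We call $x\in\mathbb R^n$ \emph{symmetric} if it is a permutation of a vector $(s_1,\ldots,s_m,-s_1,\ldots,-s_m)$.

\begin{lemma}\label{lem:expansion}
There is a constant $\kappa_n>0$ such that
\begin{equation}\label{eq:Hbound}
 H(x)\le\kappa_n\prod_{j=1}^n\cosh(nax_j)\sum_{Y\in\mathcal Y_n}T(x,Y),\qquad x\in\mathbb R^n,
\end{equation}
with equality if $x$ is symmetric.
\end{lemma}

\begin{proof}
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that, for real vectors $b$ and $x$ each having distinct entries,
\[
 \int_{U(n)}e^{\Tr(\diag(b)\,U\diag(x)\,U^*)}\,dU
 =\Bigl(\prod_{k=1}^{n-1}k!\Bigr)\frac{\det[e^{b_kx_j}]}{\Delta(b)\Delta(x)} .
\]
Let $m$ entries of $b$ tend to $na$ and the others to $-na$. Write $\doteq$ for equality up to a nonzero factor that depends only on $n$ and $a$. With columns indexed by $1\le j\le n$, and the rows of each block by $0\le k<m$, we get
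\[
 \Delta(x)H(x)\doteq\det\begin{bmatrix}x_j^k\,e^{nax_j}\\[2pt] x_j^k\,e^{-nax_j}\end{bmatrix}
 \doteq\prod_j\cosh(nax_j)\,\det\begin{bmatrix}x_j^k\\[2pt] x_j^k\,na\tanh(nax_j)\end{bmatrix}.
\]
Now use the expansion
\[
 na\tanh(nax_j)=\lim_{R\to\infty}\sum_{y\in\Lambda_n,\ |y|\le R}\frac1{x_j-y},
\]
and first keep $R$ finite. The difference $(x_j^k-y^k)/(x_j-y)$ is a polynomial in $x_j$ of degree less than $m$. So row operations turn the entries of the lower block into $\sum_y y^k/(x_j-y)$. By the Cauchy--Binet formula, the last determinant becomes
\[
 \sum_Y\Delta(Y)\det\begin{bmatrix}(x_j^k)_{0\le k<m}\\[2pt] \bigl((x_j-y)^{-1}\bigr)_{y\in Y}\end{bmatrix}
 =\pm\,\Delta(x)\sum_Y\frac{\Delta(Y)^2}{\prod_j\prod_{y\in Y}(x_j-y)},
\]
where $Y$ runs over the sets in $\mathcal Y_n$ that lie in $[-iR,iR]$. Here we used the Cauchy--Vandermonde determinant, which is Cauchy's determinant with $m$ of its poles sent to infinity. The sign depends only on $m$.

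The term of the last sum indexed by $Y$ has modulus $T(x,Y)\le\prod_{y\in Y}(1+|y|)^{n-2}|y|^{-n}$. This bound is summable over $\mathcal Y_n$ and does not depend on $x$. We may thus let $R\to\infty$, and by continuity we obtain, for all $x\in\mathbb R^n$,
\begin{equation}\label{eq:expansion}
 H(x)\doteq\prod_j\cosh(nax_j)\sum_{Y\in\mathcal Y_n}\frac{\Delta(Y)^2}{\prod_j\prod_{y\in Y}(x_j-y)} .
\end{equation}
Let $\kappa_n$ be the modulus of the implied factor. Then \eqref{eq:Hbound} is the triangle inequality. If $x$ is symmetric, then $\prod_j(x_j-y)=(-1)^m\prod_{j=1}^m(s_j^2+|y|^2)$, while $\Delta(Y)^2=(-1)^{m(m-1)/2}|\Delta(Y)|^2$. So all terms in \eqref{eq:expansion} are real and of the same sign, and equality holds.
\end{proof}

From now on we work with the unnormalized density
\[
 f_n(x)=\kappa_n^{-1}\Delta(x)^2H(x)\,e^{-n\sum_jV(x_j)} .
\]
Since $\frac12e^{|u|}\le\cosh u\le e^{|u|}$, Lemma~\ref{lem:expansion} gives
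\begin{align}
 f_n(x)&\le\Delta(x)^2e^{-n\sum_jQ(x_j)}\sum_{Y\in\mathcal Y_n}T(x,Y)
 &&\text{for all }x,\label{eq:fupper}\\
 \kappa_n^{-1}H(x)\,e^{-n\sum_jV(x_j)}&\ge2^{-n}e^{-n\sum_jQ(x_j)}\,T(x,Y)
 &&\text{for symmetric $x$ and any }Y\in\mathcal Y_n.\label{eq:flower}
\end{align}

\subsection{The lattice and the constraint}

The continuous counterpart of $\log T(x,Y)$ is
\[
 S(x,\nu)=-n^2I(\nu)+n\sum_{j=1}^nU^\nu(x_j).
\]
We will use that the uniform probability measure on a segment of length $\ell$ has energy $\log(1/\ell)+3/2$.

\begin{lemma}\label{lem:lattice}
Let $x\in\mathbb R^n$.
\begin{enumerate}
\item[\rm(a)] For every $Y\in\mathcal Y_n$ there is a compactly supported measure $\nu\le\sigma$ of mass $1/2$ such that $\log T(x,Y)\le S(x,\nu)+Cn\log n$.
\item[\rm(b)] There is a set $Y\in\mathcal Y_n$ such that $\log T(x,Y)\ge S(x,\mu_2)-Cn\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
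Let $\nu\le\sigma$ have mass $1/2$ and finite energy. Then $n\nu$ has mass $m$ and density at most $1/h$. Divide $i\mathbb R$ into consecutive half-open intervals $J_1,\ldots,J_m$ of $\nu$-measure $1/n$, the first and last being unbounded. Let $\nu_k$ be the restriction of $n\nu$ to $J_k$, and let $t=\{t_1,\ldots,t_m\}$ consist of independent random points with laws $\nu_1,\ldots,\nu_m$. Then
\begin{equation}\label{eq:sample}
 \mathbb E\log T(x,t)=S(x,\nu)+\sum_{k=1}^mI(\nu_k).
\end{equation}

Suppose that $Y=\{y_1,\ldots,y_m\}\in\mathcal Y_n$, possibly depending on $t$, satisfies $|y_k-t_k|\le h$ for all $k$. We claim that
\begin{equation}\label{eq:round}
 \mathbb E\,\bigl|\log T(x,Y)-\log T(x,t)\bigr|\le Cn\log n .
\end{equation}
Corresponding distances $r,r'$ in the two products differ by at most $2h$. Hence $|\log r-\log r'|\le\phi(r)+\phi(r')$, where $\phi(r)=\log(1+2h/r)$ is decreasing. If $z\in\mathbb R\cup\Lambda_n$, then the $k$th closest point of $Y\setminus\{z\}$ is at distance at least $kh/4$ from $z$. Therefore
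\[
 \sum_{y\in Y\setminus\{z\}}\phi(|z-y|)\le\sum_{k=1}^m\log\Bigl(1+\frac8k\Bigr)\le C\log n .
\]
Likewise, the bounds on the mass and density of $n\nu$ give, for every $z\in\mathbb C$,
\[
 \sum_{k=1}^m\mathbb E\,\phi(|z-t_k|)=n\int\phi(|z-w|)\,d\nu(w)\le2\int_0^m\log\Bigl(1+\frac2s\Bigr)ds\le C\log n .
\]
Apply the first estimate with $z=x_j$ and $z=y_l$. Apply the second with $z=x_j$ and, conditionally on $t_l$ and without the term $k=l$, with $z=t_l$. Summing over $j$ and $l$ proves \eqref{eq:round}.

(a) Let $\nu$ be the restriction of $\sigma$ to the $m$ segments of length $h$ centered at the points of $Y$. Each segment has mass $1/n$. So $\nu_k$ is uniform on the $k$th segment, and $I(\nu_k)=\log(1/h)+3/2\le C\log n$. Now combine \eqref{eq:sample} and \eqref{eq:round}.

(b) Take $\nu=\mu_2$. The constraint forces each $J_k$ to have length at least $h$. So the point $y_k$ of $\Lambda_n\cap J_k$ nearest to $t_k$ exists and satisfies $|y_k-t_k|\le h$. These points are distinct because the $J_k$ are disjoint. From $|z-w|\le(1+|z|)(1+|w|)$ and (i) we get
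\[
 \sum_kI(\nu_k)\ge-2n\int\log(1+|w|)\,d\mu_2(w)\ge-Cn .
\]
By \eqref{eq:sample} and \eqref{eq:round}, the required inequality holds on average, and hence for some $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Separating the eigenvalues}

Put $\delta=1/(2n^2)$. To an ordered vector $x_1\le\cdots\le x_n$ we attach the intervals
\[
 B_j=[\,x_j+(2j-1)\delta,\ x_j+2j\delta\,],\qquad j=1,\ldots,n .
\]
Every $z\in B_1\times\cdots\times B_n$ satisfies
\begin{equation}\label{eq:box}
 |z_j-x_j|\le\frac1n,\qquad |z_j-z_k|\ge|x_j-x_k|+\delta\quad(j\ne k).
\end{equation}
We denote by $\mu_x$ the average of the uniform probability measures on $B_1,\ldots,B_n$.

\subsection{Lower bound for the partition function}

\begin{proposition}\label{prop:lower}
We have $\int_{\mathbb R^n}f_n(z)\,dz\ge\exp(-n^2E_*-Cn\log n)$.
\end{proposition}

\begin{proof}
Let $x$ be symmetric and ordered, and let $z\in B_1\times\cdots\times B_n$. By \eqref{eq:box}, \eqref{eq:HLip} and \eqref{eq:Q2},
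\[
 \log H(z)\ge\log H(x)-an,\qquad n\sum_jV(z_j)\le n\sum_jV(x_j)+\sum_jQ(x_j).
\]
Use \eqref{eq:flower} with the set $Y$ from Lemma~\ref{lem:lattice}(b), and bound $\Delta(z)^2$ from below by \eqref{eq:box}. Integrating over the box, which has volume $\delta^n$, we obtain
\[
 \log\int f_n\ \ge\ \sum_{j\ne k}\log\bigl(|x_j-x_k|+\delta\bigr)+S(x,\mu_2)-(n+1)\sum_jQ(x_j)-Cn\log n .
\]
The right-hand side does not depend on the order of the $x_j$. We average it over the vectors $x=(s_1,\ldots,s_m,-s_1,\ldots,-s_m)$, where $s_1,\ldots,s_m$ are independent with law $\mu_1$. By Lemma~\ref{lem:stable}, every $x_j$ has law $\mu_1$. In the first sum, the $n$ terms with $|j-k|=m$ are at least $\log\delta$. Each of the other $n(n-2)$ terms involves two independent points, so its mean is at least $-I(\mu_1)$. Thus
\[
 \log\int f_n\ge-n(n-2)I(\mu_1)-n^2I(\mu_2)+n^2I(\mu_1,\mu_2)-n(n+1)\int Q\,d\mu_1-Cn\log n ,
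\]
and this is at least $-n^2E_*-Cn\log n$.
\end{proof}

\subsection{Upper bound for the density}

We first estimate a single term.

\begin{lemma}\label{lem:term}
For every even $n\ge2$, every ordered $x\in\mathbb R^n$ and every $Y\in\mathcal Y_n$,
\[
 \Delta(x)^2\,e^{-(n+1)\sum_jQ(x_j)}\,T(x,Y)\le\exp\Bigl(-n^2E_*-\tfrac34n^2I(\mu_x-\mu_1)+Cn\log n\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:lattice}(a). The potential $U^\nu$ is continuous on $\mathbb R$. It is Lipschitz there with constant $a$, since for real $u\ne0$ the constraint gives
\[
 |(U^\nu)'(u)|\le\frac a\pi\int_{-\infty}^\infty\frac{|u|\,ds}{u^2+s^2}=a .
\]
Averaging over $z\in B_1\times\cdots\times B_n$ and using \eqref{eq:box} and \eqref{eq:Q2}, we get
\begin{align*}
 \log\Delta(x)^2&\le-n^2I(\mu_x)+n\bigl(\log(1/\delta)+\tfrac32\bigr),\\
 S(x,\nu)&\le-n^2I(\nu)+n^2I(\mu_x,\nu)+an,\\
 -(n+1)\sum_jQ(x_j)&\le-n^2\int Q\,d\mu_x .
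\end{align*}
The right-hand sides add up to at most $-n^2E(\mu_x,\nu)+Cn\log n$. The pair $(\mu_x,\nu)$ is admissible, so Lemma~\ref{lem:stable} completes the proof.
\end{proof}

This bound can be neither summed over $Y$ nor integrated over $x$ as it stands. We gain the necessary decay by applying it with $n-2$ in place of $n$.

\begin{proposition}\label{prop:upper}
Let $n\ge4$, let $x\in\mathbb R^n$ be ordered, and put $x'=(x_1,\ldots,x_{n-2})$. Then
\[
 f_n(x)\le\exp\Bigl(-n^2E_*-\tfrac34(n-2)^2I(\mu_{x'}-\mu_1)+Cn\log n-\sum_{j=1}^n|x_j|\Bigr).
\]
\end{proposition}

\begin{proof}
In $\Delta(x)^2$, use $|x_j-x_k|\le(1+|x_j|)(1+|x_k|)$ for all factors that involve $x_{n-1}$ or $x_n$. This produces $(1+|x_j|)^4$ for each $j\le n-2$, and $(1+|x_j|)^{2n-2}$ for $j=n-1,n$. So by \eqref{eq:Q1},
\begin{equation}\label{eq:dropx}
 \Delta(x)^2e^{-n\sum_{j\le n}Q(x_j)}\le\Delta(x')^2e^{-(n-1)\sum_{j\le n-2}Q(x_j)}\,e^{-\sum_{j\le n}|x_j|}.
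\end{equation}

Given $Y\in\mathcal Y_n$, let $y_*$ be an element of largest modulus, and put $Y'=Y\setminus\{y_*\}$. The factors of $T(x,Y)$ that involve $y_*$ contribute at most $(2|y_*|)^{n-2}|y_*|^{-n}$. For $y\in Y'$ we have $|x_{n-1}-y|\,|x_n-y|\ge|y|^2$. Hence
\[
 T(x,Y)\le2^n\,T(x',Y')\prod_{y\in Y}|y|^{-2}.
\]
With $\lambda=n/(n-2)$ we have $\lambda Y'\in\mathcal Y_{n-2}$. Since $|\Delta(Y')|\le|\Delta(\lambda Y')|$ and $|x_j-\lambda y|\le\lambda|x_j-y|$,
\[
 T(x',Y')\le\lambda^{(n-2)(m-1)}\,T(x',\lambda Y')\le e^n\,T(x',\lambda Y').
\]
Finally $\sum_{y\in\Lambda_n}|y|^{-2}=(na)^2$, so that $\sum_{Y\in\mathcal Y_n}\prod_{y\in Y}|y|^{-2}\le(na)^n$. It follows that
\begin{equation}\label{eq:dropy}
 \sum_{Y\in\mathcal Y_n}T(x,Y)\le(2ena)^n\sup_{W\in\mathcal Y_{n-2}}T(x',W).
\end{equation}
Insert \eqref{eq:dropx} and \eqref{eq:dropy} in \eqref{eq:fupper}, and apply Lemma~\ref{lem:term} with $n-2$ in place of $n$. The proposition follows because $|n^2-(n-2)^2|\,|E_*|\le Cn$.
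\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a real $g\in C_c^\infty(\mathbb R)$, and put $D(x)=\frac1n\sum_jg(x_j)-\int g\,d\mu_1$. Let $x$ be ordered and let $\alpha=\mu_{x'}-\mu_1$. By Fourier inversion, the Cauchy--Schwarz inequality and (iii),
\[
 \Bigl|\int g\,d\alpha\Bigr|^2\le\frac1{\pi^2}\Bigl(\int_0^\infty\xi\,|\hat g(\xi)|^2\,d\xi\Bigr)I(\alpha)\le C\,I(\alpha).
\]
Since $g$ is bounded and Lipschitz, \eqref{eq:box} gives $|D(x)-\int g\,d\alpha|\le C/n$. Hence $D(x)^2\le C\,I(\alpha)+C/n^2$. Propositions~\ref{prop:lower} and~\ref{prop:upper} now show that, for some $c>0$, the joint eigenvalue density satisfies
\[
 \frac{f_n(x)}{\int f_n}\le\exp\Bigl(-cn^2D(x)^2+Cn\log n-\sum_j|x_j|\Bigr).
\]
Both sides are invariant under permutations, so this holds on all of $\mathbb R^n$. Integration over the set $\{|D|\ge\varepsilon\}$ proves \eqref{eq:conc}.

As $D$ is bounded uniformly in $n$, \eqref{eq:conc} implies \eqref{eq:mean} for all $g\in C_c^\infty(\mathbb R)$. The mean eigenvalue distributions and $\mu_1$ are probability measures, so \eqref{eq:mean} extends to all bounded continuous $g$. \qed

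\end{document}
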